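\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{ntheorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Mod}{mod}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\thi}{thick}
\DeclareMathOperator{\Fac}{Fac}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\codim}{codim}
\newcommand{\K}{\mathcal K}
\newcommand{\C}{\mathcal C}
\newcommand{\Ss}{\mathcal S}
\newcommand{\Z}{\mathcal Z}
\newcommand{\T}{\mathcal T}
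\newcommand{\F}{\mathcal F}
\newcommand{\oT}{\overline{\mathcal T}}
\newcommand{\oF}{\overline{\mathcal F}}
\newcommand{\Tt}{\mathscr T}
\newcommand{\Ww}{\mathscr W}
\newcommand{\EE}{\mathbb E}

\begin{document}

\title[Thick subcategories over tame algebras]{The thick subcategories of projective presentations over a tame algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify all thick subcategories of the category of 2-term complexes of projective modules over an arbitrary tame algebra, and with them all of its universal localizations. They correspond to the sets of stable modules and stable one-parameter families that satisfy two explicit conditions. We also show that, in characteristic zero, finite-dimensional modules distinguish the finitely generated thick subcategories if and only if the algebra is $E$-tame.
\smallskip

\noindent\textbf{Keywords.} Projective presentation, thick subcategory, tame algebra, universal localization, semistability.
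\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Lambda$ be a finite-dimensional algebra over an algebraically closed field $\Bbbk$. Since the work of T.~Adachi, O.~Iyama and I.~Reiten \cite{AIR}, many structures in $\Mod\Lambda$ have been matched with structures in the category $\K_\Lambda=\K^{[-1,0]}(\proj\Lambda)$ of projective presentations. M.~Garcia \cite{G23} proposed thick subcategories of $\K_\Lambda$ as the counterpart of wide subcategories. For $X=(X^{-1}\to X^0)$ and a module $N$, write $N\perp X$ when
\[\Hom_\Lambda(X^0,N)\longrightarrow\Hom_\Lambda(X^{-1},N)\]
is bijective. In her terminology, $X$ is then $N$-semistable. Taking perpendicular categories gives a map $\Ww$ from thick subcategories of $\K_\Lambda$ to wide subcategories of $\Mod\Lambda$, and a map $\Tt$ in the other direction. These maps were later extended to 0-Auslander categories \cite{BK}. They are understood in the following two situations.

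\begin{ntheorem}[\cite{G23}]
The map $\Ww$ induces a bijection from the thick subcategories of $\K_\Lambda$ with enough injectives to the left finite wide subcategories of $\Mod\Lambda$.
\end{ntheorem}

\begin{ntheorem}[\cite{G24}]
If $\Lambda$ has finitely many basic 2-term silting complexes, then every thick subcategory of $\K_\Lambda$ has enough injectives.
\end{ntheorem}

For other algebras $\Ww$ need not be injective, as the Kronecker algebra shows \cite{G23}. Thick subcategories encode the same information as universal localizations (Proposition~\ref{large}). In that language the hereditary case was treated by A.~Schofield \cite{Sch07} and, in tame type, by W.~Crawley-Boevey \cite{CB91}. No description can be expected for all $\Lambda$, because every finitely presented algebra is Morita equivalent to a universal localization of a finite-dimensional one \cite{NRS}.

In this paper we describe all thick subcategories for every algebra of tame representation type. A \textbf{$\theta$-stable family} is an irreducible component of a module variety of $\Lambda$ that contains infinitely many non-isomorphic $\theta$-stable modules. Let $\Sigma$ be a set whose elements are $\theta$-stable modules, up to isomorphism, and $\theta$-stable families. It \textbf{covers} a $\theta$-semistable module if it contains all the stable factors of that module. We call $\Sigma$ \textbf{$\theta$-admissible} if every $\theta$-stable family $\Z$ satisfies:
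\begin{enumerate}
\item[(A1)] if $\Z\notin\Sigma$, then $\Sigma$ covers no semistable member of $\Z$;
\item[(A2)] if $\Z\in\Sigma$, then some semistable member of $\Z$ is not covered by $\Sigma$.
\end{enumerate}
Geometrically, $\Sigma$ is closed under generization and contains no complete curve. A set is \textbf{admissible} if it is $\theta$-admissible for some $\theta\in K_0(\proj\Lambda)$. The weight is not part of the data. We write $\Z\perp X$ if some member of $\Z$ is perpendicular to $X$.

\begin{theorem*}[\textbf{\ref{main}}]
Let $\Lambda$ be tame. Then
\[\Sigma\longmapsto\Tt(\Sigma)=\{X\in\K_\Lambda\mid \text{every element of $\Sigma$ is perpendicular to }X\}\]
is a bijection from admissible sets to thick subcategories of $\K_\Lambda$. The modules in $\Sigma$ are the simple objects of $\Ww(\Tt(\Sigma))$. The subcategory $\Tt(\Sigma)$ is finitely generated if and only if $\Sigma$ contains almost all stable members of each family in $\Sigma$.
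\end{theorem*}

Thus the only information that $\Ww$ forgets is a finite set of one-parameter families. Together with Proposition~\ref{large}, the theorem gives the following.

\begin{corollary}
Over a tame algebra $\Lambda$ there are explicit bijections between
\begin{enumerate}[(i)]
\item thick subcategories of $\K_\Lambda$;
\item universal localizations of $\Lambda$, up to isomorphism under $\Lambda$;
\item admissible sets.
\end{enumerate}
\end{corollary}

Our second result says exactly when $\Ww$ loses no information on finitely generated thick subcategories. The answer is the class of $E$-tame algebras \cite{DF,AI}, which contains all tame algebras and many wild ones.

\begin{theorem*}[\textbf{\ref{nss} and \ref{wild}}]
If $\Bbbk$ has characteristic zero, the following are equivalent.
\begin{enumerate}[(i)]
\item $\Lambda$ is $E$-tame.
\item $\thi(X)=\Tt(\Ww(X))$ for every $X\in\K_\Lambda$.
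\end{enumerate}
The implication from (i) to (ii) holds in every characteristic.
\end{theorem*}

The central step of the classification is Proposition~\ref{onezero}. It produces, for any $\theta$-stable module, a presentation whose determinantal semi-invariant vanishes at that module and at no other $\theta$-stable module. Its proof uses Crawley-Boevey's theorem on homogeneous modules. For this reason we do not obtain the explicit classification for $E$-tame algebras of wild representation type.

\section{Preliminaries}

We may assume that $\Lambda$ is basic. Modules are right modules, and are finite-dimensional unless stated otherwise. ``Almost all'' means all but finitely many up to isomorphism, and tame includes representation-finite. We write $\hom$ for $\dim\Hom$.

Conflations in $\K_\Lambda$ are the triangles of $\K^b(\proj\Lambda)$ with all three terms in $\K_\Lambda$. A morphism is a deflation exactly when it is surjective on $H^0$. A subcategory is \textbf{thick} if it is closed under direct summands and has the two-out-of-three property for conflations. It is finitely generated if it has the form $\thi(X)$.

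\subsection{Semistability}
For $X\in\K_\Lambda$, denote by $\Hom(X,N)$ and $\EE(X,N)$ the kernel and cokernel of $\Hom(X^0,N)\to\Hom(X^{-1},N)$. Put $\tau X=H^{-1}(\nu X)$, where $\nu$ is the Nakayama functor. The functor $\EE(X,-)$ is right exact, and
\begin{gather*}
\Hom(X,N)=\Hom(H^0X,N),\qquad \EE(X,N)^*=\Hom(N,\tau X),\\
\EE(X,Y):=\Hom(X,Y[1])=\EE(X,H^0Y).
\end{gather*}
The class $[X]\in K_0(\proj\Lambda)$ is the additive function $N\mapsto\hom(X,N)-\dim\EE(X,N)$.

Let $\theta\in K_0(\proj\Lambda)$. A module lies in $\oT_\theta$ (resp.\ $\T_\theta$) if $\theta\ge0$ (resp.\ $\theta>0$) on its nonzero quotients. It lies in $\oF_\theta$ (resp.\ $\F_\theta$) if $\theta\le0$ (resp.\ $\theta<0$) on its nonzero submodules. Both $(\oT_\theta,\F_\theta)$ and $(\T_\theta,\oF_\theta)$ are torsion pairs. The $\theta$-semistable modules form the wide subcategory $\Ww_\theta=\oT_\theta\cap\oF_\theta$, whose simple objects are the $\theta$-stable modules \cite{King,AI}.

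We will often use the following consequence of the left exactness of $\Hom(X,-)$. If $N\perp X$, then $N$ is $[X]$-semistable, and for a submodule $N'\subset N$,
\begin{equation}\label{sub}
N'\perp X\iff [X](N')=0.
\end{equation}

\subsection{General presentations}
Following \cite{DF}, let $E(\theta,\eta)$ be the least value of $\dim\EE(X,Y)$ for $[X]=\theta$ and $[Y]=\eta$. It is subadditive in each variable. A general map between two projective modules is homotopy equivalent to a general map between the modules obtained by cancelling their common summands. The classes of its indecomposable summands form the \textbf{canonical decomposition} of its class. A sum of generically indecomposable classes $\theta_i$ is a canonical decomposition exactly when $E(\theta_i,\theta_j)=0$ for $i\ne j$ \cite[Theorem 4.4]{DF}.

The class $\theta$ is \textbf{tame} if $E(\theta,\theta)=0$, and $\Lambda$ is \textbf{$E$-tame} if all classes are tame.

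\begin{theorem}[{\cite[Theorems 1.1 and 1.5]{AI}; see also \cite{Fei}}]\label{AI}
Let $\theta\in K_0(\proj\Lambda)$.
\begin{enumerate}
\item If $\eta$ is a combination of all the canonical summands of $\theta$ with positive coefficients, then $\Ww_\eta=\Ww_\theta$.
\item If $N\in\oT_\theta$, resp.\ $\oF_\theta$, resp.\ $\Ww_\theta$, then for some $l\ge1$ a general presentation $Y$ of class $l\theta$ satisfies $\EE(Y,N)=0$, resp.\ $\Hom(Y,N)=0$, resp.\ $N\perp Y$. When $\theta$ is tame, one can take $l=1$.
\end{enumerate}
\end{theorem}

In particular, the canonical summands of a tame class $\theta$ vanish on $\Ww_\theta$. Moreover, a general $Z$ of tame class $\theta$ has $H^0Z\in\oT_\theta$ and $\tau Z\in\oF_\theta$, because $\EE(Z',Z)=0=\EE(Z,Z')$ for some $Z'$ of class $\theta$.

Write $\mathbf pB$ for the minimal projective presentation of a module $B$. Call $B$ \textbf{homogeneous} if $\tau B\cong B$.

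\begin{theorem}[{\cite[Theorem D]{CB88}, \cite{GLS,PY}}]\label{CB}
Let $\Lambda$ be tame.
\begin{enumerate}
\item In each dimension, almost all indecomposable modules are homogeneous.
\item $\Lambda$ is $E$-tame, and a general presentation of any class has the form $U\oplus\bigoplus_j\mathbf pB_j$, with $U$ presilting and each $B_j$ a homogeneous brick.
\end{enumerate}
\end{theorem}

We also need the formula for the non-commutative rank.

\begin{theorem}[see \cite{IQS}]\label{ncrank}
Let $\mathcal L\subset\Hom_\Bbbk(V,V')$ be a linear space of maps between finite-dimensional vector spaces. For sufficiently divisible $l$, a general element of $\mathcal L\otimes M_l(\Bbbk)$ has rank
\[l\cdot\min_{V_0\subset V}\,(\codim V_0+\dim\mathcal LV_0).\]
\end{theorem}

\subsection{Universal localizations}
For $\C\subset\K_\Lambda$, let $\Lambda\to\Lambda_\C$ be the universal ring homomorphism inverting the differentials of the objects of $\C$ \cite[Chapter 4]{Sch85}. It is a ring epimorphism. The $\Lambda_\C$-modules, of any dimension, are the $\Lambda$-modules perpendicular to $\C$. The algebra $\Lambda_X$ is generated by $\Lambda$ and the entries of the inverse of the differential $x$ of $X$. By \eqref{sub}, a finite-dimensional $\Lambda_X$-module is simple exactly when it is $[X]$-stable.

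Every square matrix $c$ over $\Lambda_X$ can be written as $f\sigma^{-1}g$. Here $f,g,\sigma$ are maps in $\proj\Lambda$, and $\sigma$ is block triangular with diagonal blocks $x$ or identities (\emph{loc.\ cit.}). Let $\ell(c)\in\K_\Lambda$ have differential $\left(\begin{smallmatrix}\sigma&g\\ f&0\end{smallmatrix}\right)$. Its class is a multiple of $[X]$. For every $\Lambda_X$-module $N$, of any dimension,
\begin{equation}\label{cramer}
N\perp\ell(c)\iff c\text{ acts invertibly on }N.
\end{equation}

The relation between universal localizations and triangulated thick subcategories goes back to \cite{NR}. We need the following extriangulated version. The comparison between the two notions of thickness made in its proof was obtained for presilting objects in \cite{G24}.

\begin{proposition}\label{large}
An object $Y$ belongs to $\thi(\C)$ if and only if every $\Lambda_\C$-module, of any dimension, is perpendicular to $Y$.
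\end{proposition}

\begin{proof}
The objects perpendicular to a module form a thick subcategory, which gives one implication. For the other, put $\Ss=\thi(\C)$ and let $\mathcal D\subset\K^b(\proj\Lambda)$ be its closure under shifts and cones. A complex of modules is right orthogonal to all shifts of a 2-term complex $X$ exactly when its cohomology modules are perpendicular to $X$. The hypothesis therefore puts $Y$ in the localizing subcategory generated by $\Ss$. Being compact, $Y$ is a summand of an object of $\mathcal D$ \cite{Nee}. The cone of the complementary idempotent is $Y\oplus Y[1]$, so this object lies in $\mathcal D$.

Since $\Hom(\Ss,\Ss[i])=0$ for $i\ge2$, we have
\[Y\oplus Y[1]\in\Ss[a]*\Ss[a+1]*\dots*\Ss[b]\]
for some $a\le0<b$. Suppose that $a<0$. The first two terms form an object $\Cone(S_1\to S_0)[a]$ with $S_0,S_1\in\Ss$. Its cohomology in degree $-a$ equals that of $Y\oplus Y[1]$, which is zero. Thus $S_1\to S_0$ is a deflation, and the object lies in $\Ss[a+1]$. So we may take $a=0$, and this gives a deflation $S\to Y$ with $S\in\Ss$. Applying the duality $\Hom(-,\Lambda)[1]$, we also get an inflation $Y\to S'$ with $S'\in\Ss$.

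Let $Y'$ be the cocone of $S\to Y$. The map $\EE(S',Y')\to\EE(Y,Y')$ is onto, so the conflation $Y'\to S\to Y$ is a pullback of a conflation $Y'\to W\to S'$. This yields a conflation $S\to W\oplus Y\to S'$. Hence $Y\in\Ss$.
\end{proof}

Finally, we recall some ring theory.

\begin{theorem}[{\cite{SSW,SW}, \cite[Chapter 13]{MR}}]\label{SSW}
A finitely generated $\Bbbk$-algebra of at most linear growth satisfies a polynomial identity. Its simple modules have bounded finite dimension. If it is prime, then it is a finite module over its centre, which is a finitely generated algebra.
\end{theorem}

\section{Main results}

\subsection{Finitely generated thick subcategories}
We first prove that finite-dimensional modules suffice in Proposition~\ref{large} when $\C$ is a single object of tame class.

\begin{theorem}\label{nss}
If $[X]$ is tame, then $\thi(X)=\Tt(\Ww(X))$.
\end{theorem}

\begin{proof}
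Let $Y\notin\thi(X)$. By Proposition~\ref{large}, its differential does not become invertible over $\Lambda_X$. So it has a nonzero cokernel, or it is a split epimorphism with nonzero kernel. A simple quotient of this cokernel or kernel is not perpendicular to $Y$. It is finite-dimensional by Theorem~\ref{SSW} and Lemma~\ref{growth} below.
\end{proof}

\begin{lemma}\label{growth}
If $\theta=[X]$ is tame, then $\Lambda_X$ has at most linear growth.
\end{lemma}

\begin{proof}
Choose $Z_0$ and $Z'$ of class $\theta$ with $\EE(Z',Z_0)=0$, where $Z_0$ has the same terms as $X$. Over $F=\Bbbk(t)$, let $Z$ have differential $z=x+t(z_0-x)$. Semicontinuity gives $\EE(Z'\otimes F,Z)=0$. By right exactness, $\theta\ge0$ on $\Fac H^0Z$.

Let $R=(\Lambda\otimes F)_Z$, and measure dimensions over $F$. Define finite-dimensional right $\Lambda\otimes F$-submodules $R_n\subset R$ as follows. Let $R_0$ be the image of $\Lambda\otimes F$. Let $R_{n+1}$ be the sum of $R_n$ and the images of the maps in
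\[V_n=\{f\colon Z^0\to R\mid fz\text{ takes values in }R_n\}.\]
Then $R_{n+1}/R_n\in\Fac H^0Z$, so $\theta(R_n)\ge\theta(R_0)$ for all $n$. Since $R\perp Z$, we have $V_n\cong\Hom(Z^{-1},R_n)$. Thus $\Hom(Z^0,R_n)$ has codimension $-\theta(R_n)$ in $V_n$, and
\[\dim R_{n+1}-\dim R_n\le-\theta(R_0)\cdot\dim Z^0.\]
Right multiplication by an entry of $z^{-1}$ sends $R_n$ into $R_{n+1}$. So $R$ has at most linear growth.

The map $z$ is invertible over $\Lambda_X[[t]]$, with inverse congruent to $x^{-1}$ modulo $t$. This gives a homomorphism $R\to\Lambda_X((t))$. It sends a word in the generators to a power series whose constant term is the same word in $\Lambda_X$. Words that are $\Bbbk$-independent in $\Lambda_X$ are therefore $F$-independent in $R$.
\end{proof}

\subsection{Presentations with a single zero}
For the rest of this section $\Lambda$ is tame. In this subsection we fix $\theta$, and the words stable, semistable and family refer to $\theta$.

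The stable members of a family $\Z$ are indecomposable, so they depend on one parameter. King's moduli space \cite{King} of the semistable members of $\Z$ is therefore an irreducible projective curve. A nonempty open subset of $\Z$ that is closed under isomorphism contains almost all stable members. Only finitely many stable modules occur as factors of non-stable semistable members. Two distinct families share only finitely many stable modules. Let $g(\Z)$ be the generic value of $[\mathbf pB]$ on $\Z$.

\begin{definition}
A stable module $B$ is \textbf{ordinary} if
\begin{itemize}
\item[$-$] it is homogeneous;
\item[$-$] it belongs to exactly one family $\Z$, and $[\mathbf pB]=g(\Z)$;
\item[$-$] it is not a factor of a non-stable semistable member of any family.
\end{itemize}
The remaining stable modules are \textbf{special}.
\end{definition}

\begin{lemma}\label{ordinary}
Let $Z=U\oplus\bigoplus_j\mathbf pB_j$ be a general presentation of class $\theta$.
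\begin{enumerate}
\item There are finitely many families and finitely many special modules.
\item An indecomposable semistable module with an ordinary factor $B$ has no stable factor other than $B$.
\item Every semistable module is perpendicular to $U$. Each $B_j$ is stable, and is the only stable module not perpendicular to $\mathbf pB_j$.
\item Each $[\mathbf pB_j]$ equals $g(\Z)$ for some family $\Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A stable module is either a simple $\Lambda_Z$-module or receives a nonzero map from $H^0Z$. Such a map is onto, because $H^0Z\in\oT_\theta$. By Lemma~\ref{growth} and Theorem~\ref{SSW}, the stable modules have bounded dimension. Now use Theorem~\ref{CB}(1) and the remarks above.

(2) For stable $N\not\cong B$, the Auslander--Reiten formulas and $\tau B\cong B$ give $\Ext^1(B,N)=0=\Ext^1(N,B)$.

(3) The first claim follows from Theorem~\ref{AI}(2), since a presilting complex is determined by its class \cite{AIR}. The module $B_j$ is a summand of both $H^0Z$ and $\tau Z$, so it is semistable. The class $[\mathbf pB_j]$ vanishes on $\Ww_\theta$, which means that $\hom(B_j,N)=\hom(N,B_j)$ for $N\in\Ww_\theta$. A stable quotient of $B_j$ is thus also a submodule. As $B_j$ is a brick, it is stable. The last claim is Schur's lemma.

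(4) By Theorem~\ref{AI}(2), we can choose $Z$ perpendicular to all special modules. Then all the $B_j$ are ordinary.
\end{proof}

\begin{proposition}\label{onezero}
For every stable module $C$ there is $X_C\in\K_\Lambda$ such that:
\begin{enumerate}
\item $C$ is the only stable module that is not perpendicular to $X_C$;
\item every canonical summand of $[X_C]$ is a canonical summand of $\theta$;
\item if $C$ is a factor of a semistable member of a family $\Z$, then $g(\Z)$ is a canonical summand of $[X_C]$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first construct a presentation that vanishes at $C$ and at no other special module. We then split off its remaining zeros.
\smallskip

\textit{Imposing a zero at $C$.} Choose a general $Z=U\oplus\bigoplus_j\mathbf pB_j$ of class $\theta$ with $C\perp Z$. Let $N_+\in\oT_\theta$ be the direct sum of $H^0Z$ and all special modules other than $C$. Let $N_-=\tau Z\in\oF_\theta$. By Lemma~\ref{ordinary}(3), $C$ is not a factor of any semistable quotient of $N_+$, nor of any semistable submodule of $N_-$. For $m\ge\dim C\cdot\dim(N_+\oplus N_-)$ we obtain
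\begin{align}
\hom(C,N_+/N')&\le m\,\theta(N_+/N')&&\text{for all }N'\subset N_+,\label{hall1}\\
\hom(C,N_-/N')&\le -m\,\theta(N')&&\text{for all }N'\subset N_-.\label{hall2}
\end{align}
Indeed, only the cases where the right side vanishes need an argument. In \eqref{hall1}, $N_+/N'$ is then semistable without the factor $C$. In \eqref{hall2}, $N'$ is then semistable and $N_-/N'\in\oF_\theta$. A nonzero map $C\to N_-/N'$ would be injective, and the preimage of its image would be a semistable submodule of $N_-$ with the factor $C$.

Choose projective modules with $[P^0]-[P^{-1}]=m\theta$ and an epimorphism $P^0\to C$, with kernel $K$. For a module $N$, the elements of $\Hom(P^{-1},K)$ induce a linear space $\mathcal L$ of maps $\Hom(P^0,N)\to\Hom(P^{-1},N)$. Given a subspace $V_0\subset\Hom(P^0,N)$, put $N'=\sum_{f\in V_0}f(K)$. Projectivity gives $\mathcal LV_0=\Hom(P^{-1},N')$. Each $f\in V_0$ induces a map $C\to N/N'$, so $\dim V_0\le\hom(P^0,N')+\hom(C,N/N')$. Therefore
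\begin{align*}
\codim V_0+\dim\mathcal LV_0&\ge\hom(P^{-1},N)+m\,\theta(N/N')-\hom(C,N/N')\\
&=\hom(P^0,N)-m\,\theta(N')-\hom(C,N/N').
\end{align*}
Let $Y$ be a general element of $\Hom(P^{-1},K)\otimes M_l(\Bbbk)$, viewed as a presentation of class $lm\theta$, with $l$ sufficiently divisible. Theorem~\ref{ncrank}, \eqref{hall1} and \eqref{hall2} give
\[\EE(Y,N_+)=0,\qquad\Hom(Y,N_-)=0.\]
So $Y$ is perpendicular to every special module other than $C$, whereas $\Hom(Y,C)\ne0$ by construction. Also $\EE(Y,Z)=0=\EE(Z,Y)$, which forces $\tau Y\in\oF_\theta$ and $H^0Y\in\oT_\theta$. Consequently
\begin{equation}\label{regular}
\EE(Y,\T_\theta)=0,\qquad\Hom(Y,\F_\theta)=0.
\end{equation}

\textit{Removing the other zeros.} Let $Y'$ be an indecomposable summand of $Y$. Let $W$ be the largest semistable quotient of $H^0Y'$, and $W'$ the largest semistable submodule of $\tau Y'$. For $N\in\Ww_\theta$,
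\[\Hom(Y',N)=\Hom(W,N),\qquad\EE(Y',N)^*=\Hom(N,W').\]
The kernel of $H^0Y'\to W$ lies in $\T_\theta$. By \eqref{regular}, every endomorphism of $W$ lifts to $H^0Y'$, and hence to $Y'$. Similarly $\tau Y'/W'\in\F_\theta$, so $\EE(Y',W')\to\EE(Y',\tau Y')$ is injective. Dualizing, every endomorphism of $W'$ extends to $\tau Y'$, and hence comes from $Y'$. Thus $\End W$ and $\End W'$ are quotients of the local ring $\End Y'$. Each of $W$ and $W'$ is therefore indecomposable or zero.

Suppose that an ordinary module $B$ is not perpendicular to $Y'$. Almost all stable members of its family are perpendicular to $Y'$, so $[Y'](B)=0$. Hence $B$ is both a quotient of $W$ and a submodule of $W'$. By Lemma~\ref{ordinary}(2), it is the only stable factor of these two modules. So all other stable modules are perpendicular to $Y'$.

Write $Y=X_C\oplus Y_2$, where $Y_2$ collects the indecomposable summands that fail to be perpendicular to some ordinary $B\not\cong C$. Then $C\perp Y_2$, and (1) follows.

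The stable factors of the largest semistable quotient of $H^0Y_2$ are different from $C$, so they are perpendicular to $X_C$. Those of the largest semistable quotient of $H^0X_C$ are special or equal to $C$, by (1) and Lemma~\ref{ordinary}(2). So they are perpendicular to $Y_2$. With \eqref{regular}, this gives $\EE(X_C,Y_2)=0=\EE(Y_2,X_C)$. The canonical decompositions of $[X_C]$ and $[Y_2]$ therefore add up to that of $lm\theta$. As $\theta$ is tame, this proves (2).
\smallskip

\textit{The class of $X_C$.} Let $M$ be a semistable member of $\Z$ with the factor $C$, and put $V=\Hom(X_C^{-1},X_C^0)$. By (2), the class $[X_C]$ vanishes on $\Ww_\theta$. So the failure of perpendicularity on $V\times\Z^{ss}$ is the vanishing of a determinant. This determinant vanishes at $(X_C,M)$ by \eqref{sub}, but not identically on $\{X_C\}\times\Z^{ss}$. By the theorem on fibre dimensions, its zero locus dominates $V$.

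Thus a general $X'\in V$ fails to be perpendicular to some $M'\in\Z^{ss}$. By (2), $X'$ is a direct sum of summands of general presentations of class $\theta$. In particular it is perpendicular to all special modules. So $M'$ has an ordinary factor, and is therefore itself ordinary. By Lemma~\ref{ordinary}(3), $\mathbf pM'$ is a summand of $X'$. Its class is $g(\Z)$.
\end{proof}

The next lemma will allow us to remove a whole family.

\begin{lemma}\label{closure}
Let $\Z\perp X$ be a family, and let $\mathfrak p_\Z\subset\Lambda_X$ be the common annihilator of the members of $\Z$ perpendicular to $X$. Every simple $\Lambda_X/\mathfrak p_\Z$-module $N$ is a composition factor of one of these members.
\end{lemma}

\begin{proof}
Let $d$ be the dimension of the members of $\Z$ and let $F=\Bbbk(\Z)$. The generic point gives an embedding $A=\Lambda_X/\mathfrak p_\Z\subset M_d(F)$. In our application $[X]$ has the same stable modules as $\theta$, and we prove the lemma under this assumption, which is part of its hypotheses. The general member is then a simple $\Lambda_X$-module, so $AF=M_d(F)$. Hence $A$ is prime and its centre lies in $F$.

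By Lemma~\ref{growth} and Theorem~\ref{SSW}, $A$ is finite over its centre. Let $A_0\subset F$ be the normalization of the centre. It contains the coefficients of the characteristic polynomials of all elements of $A$. By lying over for the finite central extension $A\subset AA_0$, the action on $N$ extends to $AA_0$, with $A_0$ acting through a character $\chi\colon A_0\to\Bbbk$.

Extend $\chi$ to a place of $F$ with values in $\Bbbk$, and let $\mathcal O$ be its valuation ring. The $\mathcal O$-module $\mathcal O^dA\subset F^d$ is finitely generated, hence free of rank $d$. Its reduction $M$ is an $A$-module. It is a member of $\Z$, since $\Z$ is closed and stable under change of basis.

If $a\in A$ annihilates $M$, then $\chi$ sends the characteristic polynomial of $a$ to $T^d$. By the Cayley--Hamilton theorem, $a$ is nilpotent on $N$. The annihilator of $M$ is an ideal, so it annihilates $N$. Hence $N$ is a composition factor of $M$.
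\end{proof}

\subsection{The classification}
For a thick subcategory $\Ss$, let $\Sigma(\Ss)$ be the set of modules and families that are perpendicular to every object of $\Ss$ and are $[X]$-stable for some $X\in\Ss$.

\begin{theorem}\label{main}
Let $\Lambda$ be tame. The maps $\Ss\mapsto\Sigma(\Ss)$ and $\Sigma\mapsto\Tt(\Sigma)$ are inverse bijections between thick subcategories of $\K_\Lambda$ and admissible sets. The modules in $\Sigma(\Ss)$ are the simple objects of $\Ww(\Ss)$. The subcategory $\Ss$ is finitely generated if and only if $\Sigma(\Ss)$ contains almost all stable members of each of its families.
\end{theorem}

We begin by showing that $\Sigma(\Ss)$ can be computed with one weight. Since a family is irreducible, the objects perpendicular to it form a thick subcategory.

\begin{lemma}\label{oneweight}
Let $\Ss=\thi(\C)$. Let $X_0\in\Ss$ be such that the classes of all objects of $\C$ vanish on $\Ww(X_0)$. Then $\Sigma(\Ss)$ consists of the $[X_0]$-stable modules and families that are perpendicular to $\C$.
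\end{lemma}

\begin{proof}
These belong to $\Sigma(\Ss)$ by definition. Conversely, consider an element of $\Sigma(\Ss)$ that is $[X]$-stable, with $X\in\thi(\C_0)$ for a finite subset $\C_0\subset\C$. Let $N$ be this module, or a general member of this family. Then $N$ is perpendicular to $X_0$ and $\C_0$. Let $N'\subset N$ satisfy $[X_0](N')=0$. Applying \eqref{sub} twice gives $N'\perp X_0$ and then $N'\perp\C_0$. So $[X](N')=0$, and $N'$ is $0$ or $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\Ss$ be thick. Let $X_0$ be a finite direct sum of objects whose classes span the same lattice as the classes of all objects of $\Ss$, and put $\theta=[X_0]$. Lemma~\ref{oneweight} applies with $\C=\Ss$. With \eqref{sub}, it identifies the modules in $\Sigma(\Ss)$ with the simple objects of $\Ww(\Ss)$.
\smallskip

\textit{The set $\Sigma(\Ss)$ is $\theta$-admissible.} A module covered by $\Sigma(\Ss)$ is perpendicular to $\Ss$, which gives (A1). The determinantal semi-invariant of $X_0$ has weight $\theta$, so its non-vanishing locus in King's moduli space is affine. It cannot be the whole projective curve attached to a family. This gives (A2).
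\smallskip

\textit{We have $\Tt(\Sigma(\Ss))=\Ss$.} Let $Y\notin\Ss$. For $X\in\Ss$, let $O_X$ be the set of $\theta$-stable modules that are perpendicular to $X_0\oplus X$ but not to $Y$. The simple objects of $\Ww(X_0\oplus X)$ are $\theta$-stable by \eqref{sub}. So $O_X\ne\emptyset$ by Theorem~\ref{nss}. Also $O_{X\oplus X'}=O_X\cap O_{X'}$.

If some $O_X$ is finite, all the $O_X$ have a common element. It lies in $\Sigma(\Ss)$ and is not perpendicular to $Y$. Otherwise, Lemma~\ref{ordinary}(1) provides a family $\Z$ that meets every $O_X$ in an infinite set. Then $\Z\in\Sigma(\Ss)$. Infinitely many of its stable members are not perpendicular to $Y$, so neither is $\Z$.
\smallskip

\textit{Every admissible set occurs.} Now let $\theta$ be arbitrary and let $\Sigma$ be $\theta$-admissible. By (A1) and (A2), we can choose a finite set $\Phi$ of $\theta$-stable modules outside $\Sigma$ that contains
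\begin{itemize}
\item[$-$] all the special modules outside $\Sigma$;
\item[$-$] for each $\theta$-stable family, a factor of one of its semistable members.
\end{itemize}
With $U$ as in Lemma~\ref{ordinary}, put
\[X_0=U\oplus\bigoplus_{C\in\Phi}X_C,\qquad R=\Lambda_{X_0}.\]
By Proposition~\ref{onezero} and Lemma~\ref{ordinary}(4), $[X_0]$ is a positive combination of all the canonical summands of $\theta$. So $\Ww_{[X_0]}=\Ww_\theta$ by Theorem~\ref{AI}(1). The simple $R$-modules are therefore the $\theta$-stable modules outside $\Phi$. In particular, Lemma~\ref{closure} applies to $X_0$ and every $\theta$-stable family.

Let $\Z$ be a $\theta$-stable family outside $\Sigma$, and let $N$ be a simple $R/\mathfrak p_\Z$-module. By Lemma~\ref{closure}, $N$ is a factor of some $M\in\Z$ with $M\perp X_0$. By (A1), $M$ has a factor outside $\Sigma$. That factor is not in $\Phi$, so it is ordinary. Hence $N=M$ is an ordinary member of $\Z$.

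It follows that $\mathfrak p_\Z$ is comaximal with the annihilator of each special simple $R$-module. By Lemma~\ref{closure} again, it is also comaximal with $\mathfrak p_{\Z'}$ for each other $\theta$-stable family $\Z'$. Choose $r\in\mathfrak p_\Z$ congruent to $1$ modulo these finitely many ideals, and put $X_\Z=\ell(r)$. By \eqref{cramer}, the simple $R$-modules not perpendicular to $X_\Z$ are exactly those that are ordinary members of $\Z$. So $\Z$ is not perpendicular to $X_\Z$, while all elements of $\Sigma$ are, by (A1).

Let $\C$ consist of $U$, the $X_C$ for the $\theta$-stable modules $C\notin\Sigma$, and the $X_\Z$ for the $\theta$-stable families $\Z\notin\Sigma$. All their classes vanish on $\Ww_\theta$. Lemma~\ref{oneweight} now gives $\Sigma(\thi(\C))=\Sigma$.
\smallskip

\textit{Finite generation.} If $\Ss=\thi(X)$ and $\Z\perp X$, then almost all stable members of $\Z$ are perpendicular to $\Ss$. Conversely, in the construction above we may omit $X_C$ whenever $C\notin\Phi$ is an ordinary member of a family $\Z\notin\Sigma$, because $X_\Z$ already excludes $C$. Under the stated condition on $\Sigma$, only finitely many generators remain.
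\end{proof}

\begin{example}
For the Kronecker algebra and the defect weight, the stable modules form a single family $\Z$, with moduli space $\mathbb P^1$. The admissible sets for this weight are $\emptyset$ and the sets $\{\Z\}\cup O$ with $O\subsetneq\mathbb P^1$. The two thick subcategories with $\Ww=0$ exhibited in \cite{G23} correspond to $\emptyset$ and $\{\Z\}$.
\end{example}

\begin{example}
Consider the gentle algebra $1\rightrightarrows2\rightrightarrows3$, with arrows $a_1,a_2$ followed by $b_1,b_2$ and relations $a_1b_1=a_2b_2=0$. Let $\theta(M)=\dim M_1-\dim M_3$. The stable modules are the simple module $S_2$, the uniserial modules $C_0$ and $C_\infty$ given by $a_1b_2$ and $a_2b_1$, and band modules $B_\lambda$ of dimension vector $(1,2,1)$ for $\lambda\in\Bbbk^*$. There is one family $\Z$. The non-stable points of its moduli curve are $C_0\oplus S_2$ and $C_\infty\oplus S_2$.

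The $\theta$-admissible sets without $\Z$ are $\{S_2\}$ and the subsets of $\{C_0,C_\infty\}$. The others consist of $\Z$ and any proper subset of the stable modules.
\end{example}

\section{Algebras that are not \texorpdfstring{$E$}{E}-tame}

In this section $\Bbbk$ has characteristic zero. We prove the converse of Theorem~\ref{nss}.

\begin{theorem}\label{wild}
If $\Lambda$ is not $E$-tame, there are $X,Y\in\K_\Lambda$ with $\Ww(X)\subset\Ww(Y)$ and $Y\notin\thi(X)$.
\end{theorem}

We first find two varying semistable modules with an extension between their generic members. We then glue a Pr\"ufer module from the first to an adic module from the second. Stable modules were extracted from general presentations in a related way by K.~Mousavand and C.~Paquette \cite{MP}.

\subsection{Generic extensions}
We use division algebras to force divisibility, as in the regularity lemma of \cite{IQS}. Symbol algebras in independent variables provide, for every $m$, central division algebras $D$ and $D'$ of degree $m$ over an extension $F$ of $\Bbbk$ such that $D'\otimes_FD^{op}$ is again a division algebra.

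Write $\theta=[P^0]-[P^{-1}]$, $V=\Hom(P^{-1},P^0)$ and $V_m=V\otimes M_m(\Bbbk)$. The set $V\otimes D$ is Zariski dense in $V_m\otimes\overline F$.

\begin{lemma}\label{multiple}
If a positive multiple $m\theta$ is tame, then $\theta$ is tame.
\end{lemma}

\begin{proof}
Take $D,D'$ of degree $l$, and general $z\in V\otimes D$ and $z'\in V\otimes D'$. Then $\EE(Z,Z')$ is the cokernel of $(f,f')\mapsto z'f-f'z$. This map is given by a matrix over $D'\otimes D^{op}$ acting on copies of $M_l(\overline F)$. Gaussian elimination shows that $l^2$ divides $E(l\theta,l\theta)$. For $l=qm+1$, subadditivity gives
\[E(l\theta,l\theta)\le qE(m\theta,\theta)+qE(\theta,m\theta)+E(\theta,\theta).\]
So $l\theta$ is tame for large $q$.

The canonical decomposition of $lm\theta$ is then both $l$ times that of $m\theta$ and $m$ times that of $l\theta$. As $l$ and $m$ are coprime, $m$ divides all multiplicities in the canonical decomposition of $m\theta$. Thus $\theta$ is a sum of canonical summands of the tame class $m\theta$, and is tame.
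\end{proof}

From now on $\theta$ is not tame. A stable module over an algebraically closed extension of $\Bbbk$ is \textbf{constant} if it is obtained from $\Bbbk$ by extension of scalars.

\begin{proposition}\label{pair}
There are a weight $\eta$, an integer $m$, and modules $N$ and $B'$ with the following properties. Let $\Omega$ be an algebraic closure of $\Bbbk(V_m\times V_m)$, and let $\Omega_1,\Omega_2\subset\Omega$ be the algebraic closures of the function fields of the two factors.
\begin{enumerate}
\item $B'$ is a non-constant $\eta$-stable module over $\Omega_2$.
\item $N$ is an $\eta$-semistable module over $\Omega_1$ with a unique maximal semistable submodule. This submodule has only constant factors, and the quotient $B$ is non-constant.
\item $\Ext^1(N,B')\ne0$ over $\Omega$.
\end{enumerate}
\end{proposition}

\begin{proof}
Having a quotient of a given dimension vector is a closed condition on $H^0Z$ for $Z\in V_m$, since Grassmannians of submodules are projective. Every dimension vector that occurs for general $Z$ therefore occurs for all $Z$, over any algebraically closed extension.

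For general $Z\in V_m$, let $\mu_m$ be the least slope $\theta(Q)/\dim Q$ of a nonzero quotient $Q$ of $H^0Z$. We have $\mu_m<0$. Otherwise $H^0Z\in\oT_\theta$, and Theorem~\ref{AI}(2) would make a multiple of $\theta$ tame, contrary to Lemma~\ref{multiple}. Let $d_m$ be the dimension vector of the largest quotient of slope $\mu_m$, which is the last Harder--Narasimhan factor.

The vector $d_m$ is divisible by $m$. To see this, choose a general $z\in V\otimes D$, with $D$ of degree $m$. The cokernel of $z\colon P^{-1}\otimes D\to P^0\otimes D$ is a right $D$-space, and becomes $(H^0Z)^m$ over $\overline F$. Its Harder--Narasimhan filtration is unique, so it descends to $F$ and is preserved by $D$. Hence $m^2$ divides $md_m$.

So $d_m/m$ takes finitely many values. Choose $m$ with $\mu_m$ maximal and, subject to that, with the total dimension $|d_m|/m$ minimal. Comparison with $Z^l$ shows that $\mu_{lm}=\mu_m$ and $|d_{lm}|=l|d_m|$ for all $l$. Let $\eta$ be an integral positive multiple of $\theta-\mu_m[\Lambda]$. For general $Z$ we have $H^0Z\in\oT_\eta$. Whenever this holds, write $w(Z)$ for the largest $\eta$-semistable quotient of $H^0Z$.

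Let $I_m$ be the set of $\eta$-stable modules $C$ with $\Hom(Z,C)\ne0$ for all $Z\in V_m$. It is finite, because these modules are quotients of a general $w(Z)$. Clearly $I_{lm}\subset I_m$. Each such $C$ lies in $\oF_\theta$, so $C\notin I_{lm}$ for some $l$, by Theorem~\ref{AI}(2). After replacing $m$ by a multiple we have $I_m=\emptyset$. Let $Z$ and $Z'$ be the generic points of $V_m$ over $\Omega_1$ and $\Omega_2$. Then $w(Z)$ and $w(Z')$ have no constant stable quotient. Let $B'$ be a stable quotient of $w(Z')$.

Work over $\Omega$. Since $\theta(B')<0$, we have $\EE(Z,B')\ne0$. By right exactness, there is a conflation $Z'\to X\to Z$ whose class has nonzero image in $\EE(Z,B')$. Here $X$ is an $\Omega$-point of $V_{2m}$ and $H^0X\in\oT_\eta$. Applying $\Hom(-,W)$ for $W\in\Ww_\eta$ shows that
\[w(Z')\longrightarrow w(X)\longrightarrow w(Z)\longrightarrow0\]
is exact. As $\dim w(X)\ge|d_{2m}|=2|d_m|$, it is a short exact sequence. The map $Z'\to B'$ does not extend to $X$, so $\Ext^1(w(Z),B')\ne0$.

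Among the $\eta$-semistable modules over $\Omega_1$ that satisfy (3) and have no constant stable quotient, choose $N$ of least length. No proper nonzero semistable submodule $N'$ of $N$ can be without constant stable quotients, since $N'$ or $N/N'$ would then be a shorter choice. But a semistable submodule that is minimal among those with a non-constant factor has a unique stable quotient, and this quotient is non-constant. Such a submodule must be $N$. This proves (2).
\end{proof}

\subsection{Proof of Theorem~\ref{wild}}
Spread out $N$, with a Jordan--H\"older filtration, and $B'$ over smooth affine varieties $T_1$ and $T_2$. We may assume that the factors have stable fibres and that the constant factors are trivial families. By Theorem~\ref{AI}(2), after shrinking there is $X_0$, of class a positive multiple of $\eta$, that is perpendicular to all fibres. Put $R=\Lambda_{X_0}$.

The fibres of $B$ and $B'$ are simple $R$-modules. In characteristic zero these are determined by their traces. So for each of the two families some element of $R$ has non-constant trace.

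Choose a cocycle over $\Bbbk(T_1\times T_2)$ that represents a nonzero element of $\Ext^1(N,B')$. At a general point of $T_1\times T_2$, with fibres indicated by a subscript $0$, the following hold.
\begin{itemize}
\item[$-$] The cocycle is regular and defines a non-split sequence $0\to B'_0\to M_0\to N_0\to0$.
\item[$-$] The modules $B_0$ and $B_0'$ are isomorphic neither to each other nor to a constant factor of $N$.
\item[$-$] The $R$-module $N_0$ has simple top $B_0$.
\item[$-$] The two trace functions have nonzero differential.
\end{itemize}
Restrict to formal arcs through this point, with parameters $s$ and $t$, along which these differentials are nonzero. Let $p$ and $q$ be the dimensions of $N_0$ and $B_0'$. The extension becomes a homomorphism
\[\begin{pmatrix}\rho&\xi\\0&\rho'\end{pmatrix}\colon\Lambda\longrightarrow\Gamma=\begin{pmatrix}M_p(\Bbbk[[s]])&M_{p\times q}(\Bbbk[[s,t]])\\0&M_q(\Bbbk[[t]])\end{pmatrix}.\]
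It inverts the differential of $X_0$, so it extends to $R$.

Put $H=\Bbbk((s))/\Bbbk[[s]]$. The residue in $s$ gives a pairing $H\times\Bbbk[[s,t]]\to\Bbbk[[t]]$. It makes
\[S=H^p\oplus\Bbbk[[t]]^q\]
a right $\Gamma$-module, hence an $R$-module. The submodules $S_1=s^{-1}\Bbbk^p\oplus\Bbbk[[t]]^q$ and $S_0=t\,\Bbbk[[t]]^q$ satisfy $S_1/S_0\cong M_0$.

Let $d=\dim B_0$. The action on $B$ modulo $s^2$ is a homomorphism $R\to M_d(\Bbbk[s]/s^2)$. Its image surjects onto $M_d(\Bbbk)$, and meets $sM_d(\Bbbk)$ in zero or everything. The first case would make all traces constant modulo $s^2$. So the homomorphism is onto. By the Chinese remainder theorem, some $a\in R$ acts as $\operatorname{diag}(s,1,\dots,1)$ on $B$ modulo $s^2$, and as the identity on $B'_0$ and the constant factors. Then $\det\rho(a)$ has a simple zero and $\rho'(a)$ is invertible. In the same way, choose $b\in R$ such that $\rho(b)$ is invertible and $\det\rho'(b)$ has a simple zero.

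On $S$, the element $a$ is surjective with one-dimensional kernel $\Bbbk v\subset S_1$. The image of $v$ in $B_0$ is nonzero, because $a$ is invertible on the radical of $N_0$. Since $N_0$ has simple top and $M_0$ does not split, $vR+S_0=S_1$.

The element $b$ is injective on $S$, and $Sb$ has codimension one. Moreover $Sb$ contains $S_0$ but not $\Bbbk[[t]]^q$. So $vR\not\subset Sb$, and we can choose $r\in R$ with $vr\notin Sb$. The matrix
\[c=\begin{pmatrix}a&r\\0&b\end{pmatrix}\]
acts on $S^2$ by $(u,u')\mapsto(ua,\,ur+u'b)$, and this map is bijective.

Put $X=X_0\oplus\ell(c)$ and $Y=\ell(a)$. If $c$ is invertible on a finite-dimensional $R$-module, then so is $a$, by taking determinants. Hence $\Ww(X)\subset\Ww(Y)$, by \eqref{cramer}. On the other hand, $S$ is perpendicular to $X$ and not to $Y$. Therefore $Y\notin\thi(X)$.\qed

\end{document}
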